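# All Linearizable Local Boundary Conditions for the sine-Gordon Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokas found two boundary conditions for the sine-Gordon equation on the half-line for which the spectral ratio $B(k)/A(k)$ is a function of $a(1/k)$ and $b(1/k)$. We determine every local boundary condition with this property. The condition may have any finite order, may depend on time, and may involve finitely many boundary degrees of freedom. We assume nothing about the function, and we do not assume a reflection matrix, a symmetry or a conservation law. The answer is one explicit infinite hierarchy. Among scalar conditions of order at most one, only the two found by Fokas occur. In particular, non-constant Dirichlet data and the nontrivial Robin conditions are not linearizable. For every member of the hierarchy we solve the problem on the half-line, and on an interval, by a Riemann–Hilbert problem without poles. The initial data need no decay, and nothing is assumed about zeros of spectral functions.

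## 1 Introduction

Consider a real solution of
$$q_{tt}-q_{xx}+\sin q=0\quad(x,t>0),\qquad q(x,0)=q_0(x),\quad q_t(x,0)=q_1(x).\tag{1.1}$$
Its analysis by the unified transform [2] has three ingredients.

- The initial data determine spectral functions $a(k)$, $b(k)$.
- The boundary values $q(0,t)$, $q_x(0,t)$ determine spectral functions $A(k)$, $B(k)$. A boundary condition supplies only one relation between these values, so in general this step requires solving a nonlinear problem.
- A Riemann–Hilbert (RH) problem built from $a$, $b$ and $B/A$ gives $q$.

Fokas [1] showed that the nonlinear step disappears for the conditions
$$q(0,t)=\chi,\tag{1.2a}$$
$$q_x+\chi_1\cos(q/2)+\chi_2\sin(q/2)=0\quad\text{at }x=0.\tag{1.2b}$$
For these *linearizable* conditions, $B(k)/A(k)$ is an explicit function of $a(1/k)$ and $b(1/k)$ in the lower half of the unit disc. His theorem is for Schwartz data, and its residue conditions assume simple zeros.

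We prove a converse, and we extend the solution to all the conditions that the converse allows. The necessity results known to us start from a conserved charge, a higher symmetry or an ansatz for a reflection matrix (see Section 6). We start only from the existence of some formula for $B/A$.

**Notation.** Put $\mathbf i=i\sigma_1$, $\mathbf j=-i\sigma_3$ and $\Lambda=k\mathbf j$. A *quaternion* is a real combination of $1,\mathbf i,\mathbf j,\mathbf{ij}$. We write $\mathbf C=\mathbb R+\mathbb R\mathbf i$, and $\operatorname{Im}$ denotes the coefficient of $\mathbf i$. A bar denotes the adjugate matrix, which on quaternions is the usual conjugate. Thus $\Lambda c=\bar c\Lambda$ for $c\in\mathbf C$. Matrices act on scalars by $X\cdot y=(X_{11}y+X_{12})/(X_{21}y+X_{22})$.

Let $u=q_t+q_x$ and $v=q_t-q_x$. The Lax pair (2.9) of [1] is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
$$U=\tfrac14\big(k\mathbf j-u\mathbf i-k^{-1}e^{-\mathbf iq}\mathbf j\big),\qquad V=\tfrac14\big(k\mathbf j-u\mathbf i+k^{-1}e^{-\mathbf iq}\mathbf j\big).\tag{1.3}$$
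For compactly supported data, let $\phi$ solve $\phi_x=U\phi$ at $t=0$ and equal $e^{i(k-1/k)x/4}(0,1)^\top$ for large $x$. Let $M$ solve $M_t=VM$ at $x=0$, with $M(0)=I$. Then
$$(b,a)^\top=\phi(0,k),\qquad (B,A)^\top=e^{i(k+1/k)T/4}M(T,k)^{-1}(0,1)^\top .$$

A tilde means that $u$ is replaced by $v$, that is, $q$ is replaced by its mirror image $q(-x,t)$. Direct calculation gives
$$\tilde V(k)=C_tC^{-1}+CV(1/k)C^{-1},\qquad C=\mathbf j\,e^{\mathbf iq/2}.\tag{1.4}$$
As $k\to i\infty$, the ratio $(\tilde B/\tilde A)(k)$ differs from $C(0)\cdot(B/A)(1/k)$ by an exponentially small term, provided $\cos(q(0,T)/2)\ne0$ (Proposition 2.1). We work with $\tilde B/\tilde A$, which avoids this proviso.

**Definition 1.1.** A *local boundary condition* is a system
$$\dot z=f(z,\partial_t^\nu u),\qquad q=h(z),\qquad z(0)=z_0,\tag{1.5}$$
imposed at $x=0$. Here $z$ lies in an open set $Z\subset\mathbb R^d$, and $f$, $h$ are smooth on $Z\times\mathbb R$ and $Z$. If $\nu\ge1$, the coordinates of $z$ must include $u,\dots,\partial_t^{\nu-1}u$ and $q,\dots,\partial_t^\nu q$, and (1.5) must contain the obvious equations between them.

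Such a condition determines $q(0,t)$ from the incoming wave $u(0,t)$, which we call the *input*. Time may be a coordinate of $z$. So the definition covers $q=g(t)$, and every equation
$$\partial_t^nq=G(t,q,\dots,\partial_t^{n-1}q,u,\dots,\partial_t^{n-1}u).$$
It also covers mechanical systems coupled to the boundary.

Call $q_0,q_1\in C_c^\infty[0,\infty)$ *admissible* for $z_0$ if (1.1), (1.5) has a smooth solution in some triangle $x,t\ge0$, $x+t\le T$. Let $\mathbf q_r$ be the list of derivatives of $q$ of order at most $r$ at the origin.

**Definition 1.2.** Condition (1.5) is *linearizable* if there is an integer $r$, and for every $z_0\in Z$ a function $\Phi$, such that
$$\frac{\tilde B(k)}{\tilde A(k)}=\Phi\big(k,a(k),b(k),\mathbf q_r\big)+O(\kappa^{-N}),\qquad k=i\kappa,\quad\kappa\to+\infty,\tag{1.6}$$
for every $N$, uniformly on compact smooth finite-dimensional families of admissible data with a common $T$.

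The function $\Phi$ need not be continuous, and it may depend in any way on the boundary condition. An error term has to be allowed, because the left side depends on $T$. For a time-dependent condition, the definition asks for a formula at each starting time.

**The hierarchy.** For $\ell\ge1$, the condition $\mathcal H_\ell$ has state variables $q,c_0\in\mathbb R$ and $c_1,\dots,c_{\ell-1}\in\mathbf C$. With $c_\ell=e^{-\mathbf iq/2}$, $c_{\ell+1}=0$ and $c_{-1}=c_1$, its equations are
$$4\dot c_n=e^{-\mathbf iq}\bar c_{n-1}-c_{n-1}+e^{(-1)^n\mathbf iq}c_{n+1}-\bar c_{n+1}-\big(1-(-1)^n\big)\mathbf i\,u\,c_n,\qquad0\le n\le\ell.\tag{1.7}$$
The equation with $n=0$ is real. The equation with $n=\ell$ says that
$$q_t=\operatorname{Im}(e^{\mathbf iq/2}c_{\ell-1})\quad(\ell\text{ even}),\qquad q_x=-\operatorname{Im}(e^{\mathbf iq/2}c_{\ell-1})\quad(\ell\text{ odd}).$$
To each state we attach the matrix
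$$F(k)=c_0+\sum_{n=1}^{\ell}\big(c_n\Lambda^n+\Lambda^{-n}\bar c_n\big).\tag{1.8}$$

Substitution in (1.7) shows that the conditions (1.2) are invariant subsystems:

- (1.2a) is $\mathcal H_2$ with $q=\chi$, $c_1=0$, $c_0=-2\cos(\chi/2)$.
- (1.2b) is $\mathcal H_3$ with $c_2=\chi_2+\mathbf i\chi_1$, $c_1=-e^{-\mathbf iq/2}$, $c_0=-2\chi_2$.

**Theorem 1.1.** *A local boundary condition is linearizable if and only if the following holds. For every $z_0$ there are an $\ell$ and an initial state of $\mathcal H_\ell$ that produce the same $q(0,t)$ as (1.5), for every smooth input consistent with $z_0$, as long as the solution of (1.5) exists. In that case*
$$\frac{\tilde B(k)}{\tilde A(k)}=\big(CF(k)\big)\big|_{t=0}\cdot\frac{b(k)}{a(k)}+O(e^{-\kappa T/4}).\tag{1.9}$$

**Corollary 1.2.** *Let $g$ and $f$ be smooth. The condition $q(0,t)=g(t)$ is linearizable if and only if $g$ is constant. The condition $q_t=f(t,q,q_t+q_x)$ is linearizable if and only if it is $q_t=0$, or (1.2b) with constant $\chi_1,\chi_2$.*

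The second class contains every condition $q_x=\gamma q_t+G(t,q)$ with constant $\gamma\neq-1$. So it contains the Robin, inhomogeneous Neumann and damped conditions.

We state the solution formula for $0\le x\le L$, where $L=\infty$ means the half-line. Impose $\mathcal H_\ell$ at $x=0$, with initial matrix $F^0(k)$ and initial value $q=q_0(0)$. If $L<\infty$, also impose $\mathcal H_{\ell'}$ on $q(L-x,t)$, with initial matrix $F^L(k)$ and initial value $q=q_0(L)$.

Let $Y(x,k)$ solve $Y_x=UY$ at $t=0$, with $Y(0,k)=I$. Define $E_\pm$ recursively by
$$\begin{aligned}
&E_-(s,k)=Y(s,1/k),\qquad E_+(-s,k)=e^{\mathbf iq_0(s)/2}Y(s,k), &&0\le s\le L,\\
&E_+(s,k)=\Lambda^\ell E_-(s,k)F^0(k), &&s>0,\\
&E_-(s,k)=\Lambda^{\ell'}E_+(s-2L,k)R(k), &&s>L,
\end{aligned}\tag{1.10}$$
where
$$R(k)=Y(L,k)^{-1}C_L^{-1}F^L(k)\,C_LY(L,1/k),\qquad C_L=\mathbf je^{\mathbf iq_0(L)/2}.$$
Fix $0<\delta<1$ such that $\det F^0$, and $\det F^L$ if present, have no zeros in $0<|k|\le\delta$.

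**Theorem 1.3.** *Let $q_0\in W^{1,1}_{\rm loc}$ and $q_1\in L^1_{\rm loc}$ on the closed half-line or interval. The problem has a unique global solution $q\in C_tW^{1,1}_{\rm loc}\cap C^1_tL^1_{\rm loc}$. For every $(x,t)$ there is exactly one triple of matrices $\mu_0,\mu_1,\mu_\infty$ with the following properties.*

*(i) They are holomorphic in $|k|<\delta$, $\delta<|k|<1/\delta$ and $|k|>1/\delta$ respectively, and continuous up to the boundary circles. Also $\mu_\infty\to I$ as $k\to\infty$.*

*(ii) $\mu_1=\mu_0E_+(t-x,k)$ on $|k|=\delta$, and $\mu_1=\mu_\infty E_-(t+x,1/k)$ on $|k|=1/\delta$.*

*The solution is the continuous function with initial value $q_0$ determined by*
$$e^{-\mathbf iq(x,t)/2}=\mu_0(x,t,0).\tag{1.11}$$

**Organization of the Paper.** Section 2 treats the spectral functions and proves sufficiency in Theorem 1.1. Section 3 shows that (1.6) forces a formal symmetry relation for the Lax pair. Section 4 shows that the matrix in this relation is polynomial, which completes the classification. Section 5 derives the RH problem, and Section 6 discusses earlier work.

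## 2 The Spectral Functions and the Hierarchy

If $\psi_t=V\psi$, then $y=\psi_1/\psi_2$ satisfies
$$y_t=\mathcal Q(y):=-\frac i2\Big(k+\frac{\cos q}k\Big)y-\frac{iu}4(1-y^2)+\frac{\sin q}{4k}(1+y^2).\tag{2.1}$$
This equation has a unique formal solution $m=\sum_{n\ge1}m_nk^{-n}$. Comparing powers of $k$ gives
$$m_{n+1}=-\tfrac12(2i)^n\partial_t^nu+\big(\text{a polynomial in }\cos q,\ \sin q,\ \partial_t^lu,\ \partial_t^lq,\ l<n\big),\tag{2.2}$$
with $m_1=-u/2$. Let $\tilde m$ be the corresponding series for $\tilde V$.

**Proposition 2.1.** *Let $k=i\kappa$, $\kappa\to+\infty$. The following hold uniformly on the families of Definition 1.2.*

*(i) $b/a$ and $\tilde B/\tilde A$ have the asymptotic expansions $m|_{t=0}$ and $\tilde m|_{t=0}$.*

*(ii) $a$ is real, $b$ is imaginary, and*
$$-8\kappa\log a=\int_0^\infty\big[(q_0'+q_1)^2+2-2\cos q_0\big]dx+O(1/\kappa).$$

*(iii) If $\cos(q(0,T)/2)\neq0$, then $C(0)\cdot(B/A)(1/k)=(\tilde B/\tilde A)(k)+O(e^{-\kappa T/4})$.*

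*Proof.* On a fixed disc centred at $y=0$ we have $\mathcal Q=\kappa y/2+O(1)$ and $\mathcal Q_y=\kappa/2+O(1)$. So for large $\kappa$ the disc is invariant as $t$ decreases, and solutions in it approach each other at rate at least $\kappa/4$. The $N$-th partial sum of $m$ solves (2.1) up to $O(\kappa^{-N})$. Hence every solution with bounded $y(T)$ has the expansion $m$ at $t=0$. The same holds with tildes, and $\tilde B/\tilde A=\tilde y(0)$ when $\tilde y(T)=0$.

By (1.4), $C(t)\cdot y(t,1/k)$ solves the tilde equation. If $y(T,1/k)=0$, its terminal value is $C(T)\cdot0$, which is finite when $\cos(q(0,T)/2)\ne0$. This gives (iii).

The same contraction argument for the $x$-part gives $y=\phi_1/\phi_2=-u/(2k)+O(k^{-2})$, uniformly in $x$. Integrating $(\log\phi_2)_x=U_{21}y+U_{22}$ gives the formula in (ii). The reality statements hold because $U$ has real diagonal and imaginary off-diagonal entries.

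Finally, extend $\phi$ to the triangle as a solution of the Lax pair. Along $x+t=T$ it evolves with the matrix $V-U=O(1/\kappa)$. So $\phi_1/\phi_2$ is bounded at $(0,T)$, and $b/a$ has the expansion $m$. **QED**

**Proposition 2.2.** *For $F$ of the form (1.8), the system (1.7) is equivalent to*
$$F_t=V(1/k)F-FV(k).\tag{2.3}$$
*It has a unique global solution for every input $u\in L^1_{\rm loc}$, and $\det F$ is conserved.*

*Proof.* Four times the right side of (2.3) is
$$(e^{-\mathbf iq}\Lambda-u\mathbf i-\Lambda^{-1})F-F(\Lambda-u\mathbf i-e^{-\mathbf iq}\Lambda^{-1}).$$
The coefficient of $\Lambda^{\ell+1}$ is $e^{-\mathbf iq}\bar c_\ell-c_\ell=0$. The coefficients of $\Lambda^n$, $0\le n\le\ell$, give (1.7). Since $\bar V=-V$, both sides of (2.3) have the symmetry $X(1/k)=\bar X(k)$. So the negative powers add no equations.

The determinant is conserved because $V$ is traceless. For real $k$ it is the squared norm of the quaternion $F(k)$. Hence the $c_n$ remain bounded, and the solution is global. **QED**

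**Proof of sufficiency in Theorem 1.1.** By (1.4) and (2.3), $K=CF$ satisfies $K_t=\tilde VK-KV$. Moreover $K=k^\ell(\mathbf j^{\ell+1}+O(1/k))$, and $\mathbf j$ is diagonal. So $K$ maps the bounded solution $\phi_1/\phi_2$ of (2.1) to a bounded solution of the tilde equation. The contraction estimate gives (1.9). **QED**

## 3 From a Formula for $B/A$ to a Symmetry Relation

In this section and the next we assume that (1.5) is linearizable. We may take $r>\nu$.

Let $\mathcal J$ be the space of sequences $(z,u_\nu,u_{\nu+1},\dots)$, where $u_j$ stands for $\partial_t^ju$. A *box* is a product of an open ball in $Z$ and open intervals, all but finitely many equal to $\mathbb R$. A *series* is a formal Laurent series in $k^{-1/2}$, each coefficient of which is a smooth function of finitely many of these variables.

Put $\partial_j=\partial/\partial u_j$. The time derivative is
$$D=f(z,u_\nu)\cdot\nabla_z+\sum_{j\ge\nu}u_{j+1}\partial_j,\qquad[\partial_j,D]=\partial_{j-1}\quad(j>\nu).$$
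The matrices $V$ and $\tilde V$ depend only on $z$ and $u_\nu$. By (2.2),
$$\partial_jm=-\tfrac12(2i)^jk^{-j-1}\big(1+O(1/k)\big),\tag{3.1}$$
so $\partial_jm$ is invertible. Let $p=\mathcal Q_y(m)$ and $\tilde p=\tilde{\mathcal Q}_y(\tilde m)$. Both equal $-ik/2+O(1/k)$. Differentiating the Riccati equations gives
$$D\partial_jm+\partial_{j-1}m=p\,\partial_jm,\qquad D\partial_j\tilde m+\partial_{j-1}\tilde m=\tilde p\,\partial_j\tilde m\qquad(j>\nu).\tag{3.2}$$

Two facts will be used repeatedly. The first follows by comparing coefficients, and the second from (3.2).

**(A)** If $\lambda=ck+O(1)$ with a constant $c\ne0$, then $D\alpha=\lambda\alpha+\beta$ has exactly one series solution $\alpha$ for each series $\beta$.

**(B)** If $\alpha_j=\alpha\,\partial_jm$ for all $j\ge r$, then $D\alpha_j+\alpha_{j-1}=(D\alpha+p\alpha)\,\partial_jm$ for $j>r$.

**Proposition 3.1.** *There is a series $\rho$ in integer powers of $k$ such that*
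$$\partial_j\tilde m=\rho\,\partial_jm\quad(j\ge r),\qquad D\rho=(\tilde p-p)\rho.\tag{3.3}$$

*Proof.* Fix a point of $\mathcal J$ and integers $l>j\ge r$. By Borel's lemma there is a smooth input $u^0$ with the corresponding Taylor series at $t=0$. Consider the inputs
$$u=u^0+s_1t^j/j!+s_2t^l/l!,\qquad|s_1|,|s_2|\le1.$$
Solve (1.5) on a common interval $|t|\le\tau$. Then solve the sine-Gordon equation in the $x$-direction, with Cauchy data $q=h(z)$ and $q_x=u-q_t$ at $x=0$. This gives a smooth solution in $x+|t|\le\tau$, $x\geq0$.

Multiply its data at $t=0$ by a fixed cutoff that equals $1$ on $[0,\tau/2]$ and is supported in $[0,\tau)$. Add $s_3\varphi$ to $q_1$, where $0\ne\varphi\in C_c^\infty(\tau,2\tau)$ and $0\le s_3\le2$. We obtain a compact smooth family of admissible data with $T=\tau/2$. All its members have the same $z_0$ and $\mathbf q_r$.

Let $\Delta$ denote the change from $s=(0,0,1)$. Fix $N>j+2$, and take $s_2=\kappa^{-N}$ and $|s_1|\le\kappa^{-N}$. By Proposition 2.1, with the series truncated at order $2N$,
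$$\begin{aligned}
\Delta(b/a)&=s_1\partial_jm+s_2\partial_lm+O(\kappa^{-2N}),\\
\Delta(\tilde B/\tilde A)&=s_1\partial_j\tilde m+s_2\partial_l\tilde m+O(\kappa^{-2N}),\\
-8\kappa\,\Delta\log a&=(s_3^2-1)\textstyle\int\varphi^2+O(1/\kappa).
\end{aligned}\tag{3.4}$$
Let $\kappa$ be large. By (3.1), the real function $i\Delta(b/a)$ has opposite signs on the sides $s_1=\pm\kappa^{-N}$. The real function $\Delta\log a$ has opposite signs on the sides $s_3=0$ and $s_3=2$. By the Poincaré–Miranda theorem, the two functions have a common zero $(s_1,s_3)$.

At this zero all the arguments of $\Phi$ are unchanged. So (1.6) gives $\Delta(\tilde B/\tilde A)=O(\kappa^{-2N})$. Eliminating $s_1$ between the first two lines of (3.4), we find
$$\partial_jm\,\partial_l\tilde m-\partial_lm\,\partial_j\tilde m=O(\kappa^{-N}).$$
Since $N$ is arbitrary, the left side is the zero series. Thus $\rho=\partial_j\tilde m/\partial_jm$ does not depend on $j\ge r$. The equation for $D\rho$ follows from (3.2) and (B). **QED**

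Put $S(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix}$.

**Proposition 3.2.** *Work on a box or on all of $\mathcal J$.*

*(i) If $\rho=0$, then $\tilde m$ depends only on $z$.*

*(ii) If $\rho=\gamma^2$ with $\gamma$ invertible, then there is a series $\theta$ such that*
$$K=S(\tilde m)\begin{pmatrix}\gamma&0\\\theta&\gamma^{-1}\end{pmatrix}S(m)^{-1}\tag{3.5}$$
*depends only on $z$ and satisfies $DK=\tilde VK-KV$.*

*Proof.* Part (i) follows from (3.2) by descending induction on $j$.

For (ii), the Riccati equation gives
$$S(m)^{-1}\big(VS(m)-DS(m)\big)=\begin{pmatrix}p/2&0\\V_{21}&-p/2\end{pmatrix},\tag{3.6}$$
and likewise with tildes. So $DK=\tilde VK-KV$ is equivalent to
$$D\gamma=\tfrac12(\tilde p-p)\gamma,\qquad D\theta=-\tfrac12(p+\tilde p)\theta+\tilde V_{21}\gamma-V_{21}\gamma^{-1}.$$
The first equation follows from (3.3). The second defines $\theta$, by (A).

It remains to show that $X_j=K^{-1}\partial_jK$ vanishes for all $j\ge\nu$. These matrices are traceless and satisfy
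$$\partial_lX_j-\partial_jX_l=[X_j,X_l],\tag{3.7}$$
$$DX_j+X_{j-1}=[V,X_j]\qquad(j>\nu).\tag{3.8}$$
The (12) entry of $S(m)^{-1}X_jS(m)$ is $\gamma^{-2}\partial_j\tilde m-\partial_jm$, which is zero for $j\ge r$. So for $j\ge r$ we may write
$$X_j=S(m)\begin{pmatrix}\alpha_j&0\\\beta_j&-\alpha_j\end{pmatrix}S(m)^{-1}.$$
Then
$$S(m)^{-1}(\partial_lX_j)S(m)=\partial_l\begin{pmatrix}\alpha_j&0\\\beta_j&-\alpha_j\end{pmatrix}+\partial_lm\begin{pmatrix}\beta_j&-2\alpha_j\\0&-\beta_j\end{pmatrix}.$$

Conjugate (3.7) and (3.8) by $S(m)$, using (3.6). The (12) entry of (3.7) is $\alpha_j\partial_lm=\alpha_l\partial_jm$, so $\alpha_j=\alpha\,\partial_jm$ for a single series $\alpha$. The (11) entry of (3.8) is $D\alpha_j+\alpha_{j-1}=0$. By (B), $D\alpha=-p\alpha$, and by (A), $\alpha=0$.

The (11) entry of (3.7) now gives $\beta_j=\beta\,\partial_jm$. The (21) entry of (3.8) is $D\beta_j+\beta_{j-1}=-p\beta_j$. Hence $D\beta=-2p\beta$, and $\beta=0$.

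So $X_j=0$ for $j\ge r$. Equation (3.8) extends this to all $j\ge\nu$. **QED**

## 4 The Symmetry Matrix is Polynomial

We now use the finite dimension of $Z$. For $w\in\mathbb R$ define the operator
$$\mathcal D_w(k)=f(z,w)\cdot\nabla_z-V(k)\big|_{u_\nu=w}.$$
Real linear combinations of these operators and of their iterated commutators have the form $\xi-W(z,k)$. Here $\xi$ is a real vector field, and $W$ is a Laurent polynomial with quaternion coefficients such that
$$\bar W=-W,\qquad W(-k)=\mathbf iW(k)\mathbf i^{-1}.\tag{4.1}$$

**Lemma 4.1.** *Let $w\ne w'$ and $z\in Z$. The real Lie algebra generated by $\mathcal D_w$ and $\mathcal D_{w'}$ contains two operators whose vector fields vanish at $z$, and whose matrices $W'$, $W''$ at $z$ have leading coefficients $\mathbf i$ and $\mathbf{ij}$ at $k=\infty$. These matrices involve only powers $k^n$ with $|n|\le\nu+2d+1$.*

*Proof.* Put $\xi_0-W_0=\mathcal D_w-\mathcal D_{w'}$ and $\xi_{n+1}-W_{n+1}=[\mathcal D_w,\xi_n-W_n]$. With $\xi=f(z,w)\cdot\nabla_z$, this reads
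$$\xi_{n+1}=[\xi,\xi_n],\qquad W_{n+1}=\xi W_n-\xi_nV-[V,W_n].\tag{4.2}$$

We claim that $W_\nu$ is a nonzero constant multiple of $\mathbf i$. This is clear if $\nu=0$. Let $\nu\ge1$. Induction on $n\le\nu-1$ shows that $\xi_n$ annihilates the coordinates $\partial_t^lq$ with $l\le\nu-1-n$ and $\partial_t^lu$ with $l<\nu-1-n$. It also shows that $\xi_n$ sends $\partial_t^{\nu-1-n}u$ to $(-1)^n(w-w')$. Hence $W_0=\dots=W_{\nu-1}=0$, and $W_\nu=-\xi_{\nu-1}V$ is as claimed.

Since $\xi_nV=O(1)$, (4.2) shows that the leading term of $W_{\nu+n}$ is a nonzero constant times $\Lambda^n\mathbf i$. The $d+1$ vectors $\xi_{\nu+n}(z)$, $n=0,2,\dots,2d$, are linearly dependent. A relation among them gives $W'$. The indices $n=1,3,\dots,2d+1$ give $W''$. **QED**

The matrices $1,W',W'',W'W''$ have independent leading coefficients, so they form a basis of the $2\times2$ matrices over $\mathbb C(k)$. They remain a basis after the substitution $k\to1/k$, and over the field of formal series.

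Call a polynomial in $1/k$ with quaternion coefficients *primitive* if its four real coordinate polynomials are coprime.

**Proposition 4.2.** *There is a formal power series in $1/k$,*
$$\mathcal F(z,k)=\pm e^{-\mathbf iq/2}\mathbf j^{\,\varepsilon}+O(1/k),\qquad\varepsilon\in\{0,1\},$$
*with smooth quaternion coefficients on $Z$, such that*
$$D\mathcal F=V(1/k)\mathcal F-\mathcal FV(k).\tag{4.3}$$
*For each $z$ there is a real scalar series $\lambda=1+O(1/k)$ such that $P=\lambda\mathcal F=\sum_{j=0}^nP_jk^{-j}$ is a primitive polynomial. Its degree $n$ is bounded independently of $z$, and*
$$P_j\in\mathbf C\,\mathbf j^{\,\varepsilon+j},\qquad P(1/k)=\pm k^n\bar P(k).\tag{4.4}$$

*Proof.* *Step 1: $\rho$ does not vanish identically on any box.* Otherwise $\psi=C^{-1}(\tilde m,1)^\top$ depends only on $z$, by Proposition 3.2(i). By (1.4), $\mathcal D_w(1/k)\psi$ is a multiple of $\psi$ for all $w$ in an interval. This property passes to commutators. So $\psi(z)$ is a common eigenvector of $W'(1/k)$ and $W''(1/k)$, which is impossible.

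*Step 2: the local construction.* By Step 1, every box contains a smaller box on which the leading coefficient of $\rho$ has no zeros. There $\rho$ has an invertible square root. Take $K$ from Proposition 3.2(ii) and put $\mathcal F=C^{-1}K$. Then $\det\mathcal F=1$, and (4.3) holds.

Equation (4.3) says that $\mathcal D_w(1/k)\circ\mathcal F=\mathcal F\circ\mathcal D_w(k)$. This relation also passes to commutators. So at each $z$ the matrix $X=\mathcal F$ solves
$$W'(1/k)X=XW'(k),\qquad W''(1/k)X=XW''(k).\tag{4.5}$$
For any other solution $X$, the matrix $\mathcal F^{-1}X$ commutes with $W'$ and $W''$, so it is scalar. Thus (4.5) has rank three.

In quaternion coordinates, the coefficients of (4.5) are real Laurent polynomials of bounded degree. By Cramer's rule there is a primitive solution $P$ of bounded degree with $\det P_0=1$. It is unique up to sign. We have $P=\lambda\mathcal F$ with $\lambda^2=\det P$, and we choose the sign so that $\lambda=1+O(1/k)$.

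By (4.1), the maps $X(k)\mapsto\mathbf i^{-1}X(-k)\mathbf i$ and $X(k)\mapsto k^{-n}\bar X(1/k)$ preserve (4.5). Each therefore sends $P$ to $\pm P$. This is (4.4), for some $\varepsilon\in\{0,1\}$.

Now $K=CP_0+O(1/k)$. Since $m$ and $\tilde m$ are $O(1/k)$, (3.5) shows that the unit quaternion $CP_0$ is lower triangular, hence diagonal. It also lies in $\mathbf C\cup\mathbf C\mathbf j$. So $CP_0\in\{\pm1,\pm\mathbf j\}$. This gives the stated leading term of $\mathcal F$, and it shows that $\rho=\pm1+O(1/k)$.

*Step 3: the global construction.* We have shown that $\rho=\pm1+O(1/k)$ on a dense subset of $\mathcal J$. By continuity of the coefficients this holds everywhere, with locally constant sign. So $\rho$ has an invertible square root on all of $\mathcal J$, and Step 2 applies there. **QED**

**Proof of Theorem 1.1.** Sufficiency was proved in Section 2. For necessity, take a solution $z(t)$, $0\le t\le T$, of (1.5) with a smooth input. Let $P(t)$ and $n(t)$ be given by Proposition 4.2, and put $n=\max n(t)$. We first show that $n(t)$ is constant and that $P$ solves (2.3).

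Consider polynomials $X$ in $1/k$ of degree at most $n$, with quaternion coefficients and the same constant term as $\mathcal F$, for which $X\bar{\mathcal F}$ is scalar. These conditions form a linear system for the remaining coefficients of $X$, and the system depends smoothly on $t$. Its solutions are the products of $P(t)$ with real polynomials in $1/k$ of constant term $1$ and degree at most $n-n(t)$. So it is always solvable, and it is uniquely solvable exactly when $n(t)=n$. Choosing a nonzero minor of full rank, we see that the set $\{n(t)=n\}$ is relatively open and that $P$ is smooth on it.

On a component of this set, (4.3) gives
$$P_t=V(1/k)P-PV(k)+\vartheta P,\qquad\vartheta=\lambda_t/\lambda=O(1/k).$$
Since $\vartheta P$ is a Laurent polynomial and $P$ is primitive, $\vartheta$ is a polynomial in $1/k$ without constant term. Also $(\det P)_t=2\vartheta\det P$, and $\det P$ has degree exactly $2n$. Hence $\vartheta=0$. So $P$ solves (2.3), and $\lambda$ and $\det P$ are constant on the component.

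At an endpoint of the component, $P=\lambda\mathcal F$ has a limit. The limit has the same determinant, so it has degree $n$. It vanishes at no $k\neq0$, because (2.3) is linear. So it is primitive, and the endpoint belongs to the set. The component is therefore all of $[0,T]$.

By (4.4), $P_n=\pm\bar P_0$, so $n$ is even. Multiply $k^{n/2}P$ by $k-1/k$ if the sign in (4.4) is negative. Then multiply by $\pm(k+1/k)$ or $\pm(k+1/k)^2$, chosen so that the leading term becomes $e^{-\mathbf iq/2}\Lambda^\ell$ for some $\ell\ge1$.

The resulting matrix $F$ satisfies $F(1/k)=\bar F(k)$, and its coefficient of $k^j$ lies in $\mathbf C\mathbf j^{\,j}$. So it has the form (1.8). It solves (2.3), and its initial value depends only on $z_0$. By Proposition 2.2 it is the required trajectory of $\mathcal H_\ell$. **QED**

**Proof of Corollary 1.2.** Only necessity remains. Take $z=t$ in the first case and $z=(t,q)$ in the second. Normalize $\mathcal F$ to have the plus sign, and write $e^{\mathbf iq/4}\mathcal Fe^{-\mathbf iq/4}=\alpha+\beta\mathbf j$. Here $\alpha=\sum\alpha_nk^{-n}$ and $\beta=\sum\beta_nk^{-n}$ have coefficients in $\mathbf C$. With $\omega=ke^{\mathbf iq/2}+k^{-1}e^{-\mathbf iq/2}$ and $q_x=u-Dq$, equation (4.3) becomes
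$$4D\alpha=\bar\omega(\beta-\bar\beta),\qquad4D\beta=\bar\omega\bar\alpha-\omega\alpha-2\mathbf iq_x\beta.\tag{4.6}$$

Let $\varepsilon=0$, so that $\alpha_0=e^{-\mathbf iq/2}$ and $\beta_0=0$. The first equation gives $Dq=-\operatorname{Im}\beta_1$, which is independent of $u$. The coefficient of $u$ in the second equation then gives $\beta=0$. Hence $Dq=0$.

Let $\varepsilon=1$, so that $\alpha_0=0$ and $\beta_0=1$. The second equation gives
$$q_x=-\operatorname{Im}(e^{\mathbf iq/2}\alpha_1),\tag{4.7}$$
which is independent of $u$. This is impossible when $q=g(t)$. When $z=(t,q)$, we have $Dq=u-q_x$, and the coefficients of $u$ in (4.6) give $\alpha_q=\beta_q=0$. Differentiating the first equation in $q$ gives $\beta=\bar\beta$, so $\alpha$ is constant. With $\alpha_1=\chi_2+\mathbf i\chi_1$, (4.7) is (1.2b). **QED**

## 5 The Riemann–Hilbert Problem

**Proof of Theorem 1.3.** *Existence and uniqueness of $q$.* Work in a triangle $x+t\le T$ if $L=\infty$, and in $0\le t\le L$ otherwise. Since $(\partial_t-\partial_x)u=-\sin q$, every solution has the trace
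$$u(0,t)=q_0'(t)+q_1(t)-\int_0^t\sin q(t-\tau,\tau)\,d\tau.\tag{5.1}$$

Given a continuous function $q$, define an input by (5.1) and solve $\mathcal H_\ell$ to obtain a boundary value. Do the same at $x=L$. Let $\mathcal Tq$ solve the linear wave equation with these Dirichlet values, initial data $q_0,q_1$, and source $-\sin q$. By d'Alembert's formula, $\mathcal Tq$ lies in the stated class.

The inputs are bounded in $L^1$ independently of $q$, and the $c_n$ are bounded. Gronwall's inequality therefore gives
$$\|\mathcal Tq-\mathcal T\hat q\|_t\le\text{const}\int_0^t\|q-\hat q\|_\tau\,d\tau,$$
where $\|\cdot\|_t$ is the supremum norm up to time $t$. So $\mathcal T$ has a unique fixed point. Increasing $T$, or repeating the time step, gives the global solution.

*The Lax pair at this regularity.* Put $x_\pm=t\pm x$. The Lax pair reads $\partial_\pm\Psi=V_\pm\Psi$, with $V_\pm=(V\pm U)/2$. Locally,
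$$q=\varphi_+(x_+)+\varphi_-(x_-)+q^*,$$
where $\varphi_\pm$ are absolutely continuous, $q^*\in C^1$, and $\partial_-\partial_+q^*=-\frac14\sin q$. So the zero curvature equation holds for almost every $x_+$ and all $x_-$.

The propagator $\Pi$ of $V_-$ is a $C^1$ function of $x_+$, of $\varphi_+(x_+)$ and of its endpoints. Variation of constants gives $\partial_+\Pi=V_+\Pi-\Pi V_+$ almost everywhere, with $V_+$ evaluated at the final and initial endpoint respectively. Thus transport along polygonal paths depends only on the endpoints. This defines $\Psi(x,t,k)$, holomorphic in $k\ne0$, with $\det\Psi=1$ and $\Psi(x,0,k)=Y(x,k)$.

*Propagation and reflection.* Write $X\approx X'$ if $XX'^{-1}$ is holomorphic and invertible in $|k|\le\delta$ and equals $I$ at $k=0$. This equivalence is preserved by right multiplication, and by left multiplication by $\Lambda$ or by an invertible constant. Put
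$$G_+=e^{\mathbf iq/2}\Psi(x,t,k),\qquad G_-=\Psi(x,t,1/k).$$
By (1.3),
$$(\partial_t\pm\partial_x)G_\pm=\tfrac k2e^{\pm\mathbf iq}\mathbf j\,G_\pm .$$
The propagators of these equations are entire in $k$ and equal $I$ at $k=0$. So the class of $G_\pm$ is constant along each line $t\mp x=\text{const}$.

At $x=0$, (2.3) gives $F(t,k)\Psi(0,t,k)=\Psi(0,t,1/k)F^0(k)$, that is,
$$\big(\Lambda^\ell Fe^{-\mathbf iq/2}\big)G_+=\Lambda^\ell G_-F^0.$$
By (1.8), the bracket is a polynomial in $k$ equal to $I$ at $k=0$. Its determinant is $k^{2\ell}\det F^0$, which has no zeros in $|k|\le\delta$. Hence $G_+\approx\Lambda^\ell G_-F^0$ at $x=0$.

At $x=L$, (1.4) shows that $C\Psi(L,t,1/k)$ solves the $t$-part for $q(L-x,t)$. If $\hat F(t,k)$ is the matrix (1.8) at that end, then (2.3) gives $\hat FCG_-=\mathbf jG_+R$. Since $C=e^{-\mathbf iq/2}\mathbf j$, the same argument gives $G_-\approx\Lambda^{\ell'}G_+R$ at $x=L$.

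Follow each characteristic through $(x,t)$ back to $t=0$. It undergoes finitely many reflections, and comparison with (1.10) gives
$$G_\pm(x,t,k)\approx E_\pm(t\mp x,k).$$
Therefore
$$\mu_1=\Psi,\qquad\mu_0=\Psi E_+(t-x,k)^{-1},\qquad\mu_\infty=\Psi E_-(t+x,1/k)^{-1}$$
satisfy (i), (ii) and (1.11). This solution is invertible everywhere. If $\mu'$ is another solution, then $\mu'\mu^{-1}$ has no jumps and tends to $I$ at infinity. By Liouville's theorem, $\mu'=\mu$. **QED**

## 6 Conclusion

The conclusion of [1] anticipates that Bäcklund transformations should supply a symmetry matrix $F(t,k)$ for every linearizable boundary condition. Theorem 1.1 confirms this for local conditions, in the following sense. The relation
$$M(t,1/k)=F(t,k)M(t,k)F(0,k)^{-1}$$
always holds, and $CF$ is a Laurent polynomial Darboux matrix between the $t$-parts for the field and for its mirror image.

The hierarchy is larger than (1.2). For example, in $\mathcal H_2$ put $c_1=e^{-\mathbf iq/2}(\zeta+\mathbf iq_t)$. Then $\chi_0=2\cos(q/2)-c_0$ is constant, and the condition becomes
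$$2q_{tt}+2\sin q-\chi_0\sin(q/2)+\zeta q_x=0,\qquad2\zeta_t=q_xq_t .$$
No finite part of the hierarchy contains all of it. Indeed, (1.9) gives $\tilde m=(CF)\cdot m$, and $m$ takes infinitely many values as the input varies. So two states that define the same boundary condition have proportional matrices $F$. For odd $\ell$, the matrix $1+\Lambda^\ell+\Lambda^{-\ell}$ is not proportional to any matrix (1.8) of lower degree.

The classification concerns formulae of the kind found in [1], which use $a$ and $b$ at the point given by $k\to1/k$. It does not address nonlocal boundary conditions, or constructions of $B/A$ through nonlinear integral equations such as those of [3].

Equations of the type (2.3) go back to Sklyanin [4], and the use of Bäcklund transformations at a boundary to Habibullin [5] and Tarasov [6]. Dynamical integrable boundaries for the sine-Gordon equation were constructed in [7, 8], and hierarchies of reflection matrices for the nonlinear Schrödinger equation in [9, 10]. The construction of boundary conditions from polynomial reflection matrices is thus a known idea. The new content of Theorem 1.1 is that any formula for $B/A$ forces this structure.

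Ghoshal and Zamolodchikov [11] and MacIntyre [12] singled out (1.2b) among boundary potentials by requiring higher conserved charges. Adler, Gürel, Gürses and Habibullin [13] studied compatibility with higher symmetries. For the Robin condition, numerical evidence of non-integrability was given in [14] and is discussed in [15]. Corollary 1.2 proves that $q_x=\chi q$ with $\chi\ne0$ is not linearizable. The use of commutators in Lemma 4.1 is a standard device of nonlinear control theory.

Huang and Lenells [16] gave a rigorous RH construction in the quarter plane, with asymptotics, for decaying initial and boundary values that satisfy the global relation. Bikbaev and Its [17] constructed finite-gap solutions on an interval. Factorization along characteristics, without a boundary, is Krichever's nonlinear d'Alembert formula [18]; see also [19]. Theorem 1.3 adds the reflections, in the form of Sklyanin's double-row products. Even for the conditions (1.2), it removes the smoothness, decay and simple-zero assumptions of [1].
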